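# Page's law for the entangling power of the coupled standard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement produced at long times by two coupled quantum standard maps, for which an entropy near $\log(0.59N)$ has been observed numerically. We prove that a random product state evolving under this deterministic map has, for all but a vanishing fraction of times, a Marchenko–Pastur Schmidt spectrum and entropy $\log N-\tfrac12+o(1)$. The time average is taken first, and the dimension $N$ then tends to infinity through odd values. The result holds for almost all kick strengths and couplings, and for an explicit dense set of them, with no assumption of chaos. Product states confined to part of phase space come arbitrarily close to the same entropy if one ergodic component fills enough of the phase space. The proof shows that the quasienergies satisfy no resonance of any order, and that the operator entanglement is nearly maximal from the second iterate on.

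## I. Introduction

A unitary operator that couples two subsystems generally turns product states into entangled ones. The average entanglement so created is called its entangling power [1]. When the operator quantizes a classical map, one may ask how much entanglement its iterates produce and how this depends on the classical motion. Lakshminarayan [2] examined the question numerically for two coupled standard maps, each with an $N$-dimensional Hilbert space. He found that, once the map is chaotic, the entropies of eigenstates and of evolving states both level off near $\log(0.59N)$.

The accepted explanation is statistical. A Haar random state has entropy $\log N-\frac12+o(1)\approx\log(0.607N)$ [3]. Its Schmidt spectrum follows the Marchenko–Pastur law, which chaotic states are observed to obey [4]. Random matrix models also describe the crossover at weak coupling [5,6]; a recent review is [7]. These approaches replace the dynamics by an ensemble.

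Exact formulas for long-time averages exist, but they assume that the spectrum has no resonances, and they express the linear entropy through eigenstates that are unknown [8–10]. Absence of the lowest-order resonances has been proved for generic driven spin chains [11]. Nonresonance alone does not give Page's value: when the eigenstates are product states, random product states saturate below it [6].

In this paper we prove Page's value, and the full limiting Schmidt distribution, for evolving states of the map of [2] itself. To our knowledge this is the first such proof for a nonlinear quantized map at fixed classical parameters and infinite time. Section III A proves nonresonance at all orders. Section III B replaces the missing information about eigenstates by an estimate on finitely many iterates. The entropy of individual eigenstates is not determined here.

For a unit vector $\psi\in\mathbb C^N\otimes\mathbb C^N$, let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of the reduced density matrix $\rho_1=\mathrm{tr}_2|\psi\rangle\langle\psi|$. The Schmidt distribution and the entropy are

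$$\mu_\psi=\frac1N\sum_j\delta_{N\lambda_j},\qquad S(\psi)=\log N-\int x\log x\,d\mu_\psi(x).\tag{1}$$

The Marchenko–Pastur law $\mu_{\rm MP}$ has density $\frac1{2\pi}\sqrt{(4-x)/x}$ on $(0,4)$, and $\int x\log x\,d\mu_{\rm MP}=\frac12$.

We write $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for the Schatten norms. For $d\times d$ matrices, $\langle A,B\rangle=d^{-1}\mathrm{tr}A^\dagger B$, and $\|A\|$ without a subscript is the associated normalized norm.

## II. Four Dimensional Standard Map

Write $x=(x_1,x_2)\in\mathbb T^4$ with $x_j=(q_j,p_j)$. The classical map $f$ is $p'=p-\nabla V(q)$, $q'=q+p'$, where

$$4\pi^2V(q)=K_1\cos2\pi q_1+K_2\cos2\pi q_2+b\cos2\pi(q_1+q_2).$$

Its quantization in [2], with the momentum phase set to zero as it is there, is

$$U=(C\otimes C)\,e^{-2\pi iNV(\hat q)},\qquad C(n',n)=\frac1N\sum_{m=0}^{N-1}e^{-\pi im^2/N}e^{2\pi im(n-n')/N}.\tag{2}$$

The position eigenvalues are $(n+\alpha)/N$ with $n\in\mathbb Z_N$. We fix a rational $\alpha\in(0,\frac12)$ with $8\alpha\notin\mathbb Z$, which includes the value $0.35$ used in [2]. Throughout, $N\ge3$ is odd.

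Besides almost all parameters, our results cover the dense set

$$\mathcal E=\left\{(K_1,K_2,b)=2\pi\,(r_1,\,2^{1/3}r_2,\,4^{1/3}r_3):\ r_1,r_2,r_3\in\mathbb Q\setminus\{0\}\right\}.$$

Only one property of the classical dynamics is needed. Write $f^t(x)=(x_1(t),x_2(t))$.

**Lemma 1.** *For almost every $(K_1,K_2,b)$, and for every triple in $\mathcal E$, the following holds. For each $t\ge2$, the blocks $\partial x_1(t)/\partial x_2$ and $\partial x_2(t)/\partial x_1$ are invertible at almost every $x$.*

*Proof.* The determinants are real analytic in $x$, so it suffices to show that they are nonzero at the fixed point $x=0$. There the entries of either block are integer polynomials in $K_1,K_2,b$ that vanish at $b=0$. Their linear part comes from a single use of the coupling, at some step $s$, and equals

$$b\sum_{s=0}^{t-1}\begin{pmatrix}t-s\\1\end{pmatrix}\begin{pmatrix}1&s\end{pmatrix}.$$

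The determinant is therefore $b^2t^2(t^2-1)/12$ plus terms of higher degree. This polynomial is nonzero almost everywhere. On $\mathcal E$ its value is a nonzero polynomial in $\pi$ with algebraic coefficients, so it does not vanish. ∎

Let $Z=e^{2\pi i\hat q}$ and $(Y\psi)(n)=\psi(n+1)$ on each rotor. For smooth $a=\sum\hat a(k,l)e^{2\pi i(k\cdot q+l\cdot p)}$, put $\mathrm{Op}(a)=\sum\hat a(k,l)Z^kY^l$.

We also need wave packets. Let $g$ be the unit vector proportional to $\max(0,\sqrt N-|n|)$, where $|n|$ is the distance to $0$ in $\mathbb Z_N$. For $(q,p)\in(N^{-1}\mathbb Z/\mathbb Z)^2$ set $g_{(q,p)}(n)=e^{2\pi ipn}g(n-Nq)$, and let $g_x=g_{x_1}\otimes g_{x_2}$. Summing over $p$ and then over $q$ gives $\sum_x|g_x\rangle\langle g_x|=N^2$. Hence

$$P_t(x,x')=N^{-6}\,|\langle g_{x'}|U^t|g_x\rangle|^2\le N^{-6}\tag{3}$$

is a probability distribution on pairs of lattice points, under which $x$ is uniform.

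The next lemma is a weak form of Egorov's theorem (compare [12]). We prove it because the kinetic phase in Eq. (2) has a jump when $N$ is odd.

**Lemma 2.** *For fixed $t$ and smooth $a$,*

$$\|U^{-t}\mathrm{Op}(a)U^t-\mathrm{Op}(a\circ f^t)\|=O(N^{-1/2}).\tag{4}$$

*Moreover, the mean of $\mathrm{dist}(x',f^tx)^2$ under $P_t$ is $O(1/N)$.*

*Proof.* The matrix $C$ commutes with $Y$. In their common eigenbasis one finds $C^\dagger ZC=e^{\pi i/N}ZY(1-2\Pi)$, where $\Pi$ is the rank-one projector on $m=0$. Thus

$$C^\dagger Z^kY^lC=Z^kY^{l+k}+O(k^2N^{-1/2})$$

in the normalized norm. Conjugating $Z^kY^l$ by the kick gives $Z^ke^{-2\pi il\cdot\nabla V(\hat q)}Y^l+O(|l|^2/N)$, by Taylor's formula. Summing over the rapidly decaying Fourier coefficients proves Eq. (4) for $t=1$, and iteration proves it in general.

On one rotor, the vectors $(Z-e^{2\pi iq})g_{(q,p)}$ and $(Y-e^{2\pi ip})g_{(q,p)}$ have length $O(N^{-1/2})$. By telescoping, so does $(\mathrm{Op}(a)-a(x))g_x$, uniformly in $x$.

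Let $e$ be one of the four functions $e^{2\pi iq_j},e^{2\pi ip_j}$, and let $a=e\circ f^t$. Write

$$(e(x')-a(x))U^t=(e(x')-\mathrm{Op}(e))U^t+\big(\mathrm{Op}(e)U^t-U^t\mathrm{Op}(a)\big)+U^t(\mathrm{Op}(a)-a(x)).$$

Take the matrix element between $g_{x'}$ and $g_x$, and sum its squared modulus with weight $N^{-6}$. By the resolution of the identity and the preceding estimates, each of the three terms contributes $O(1/N)$. Adding the results for the four functions $e$ gives the claim. ∎

## III. Results

### A. Stationary State Properties

Let $z_k$ and $\psi_k$, $1\le k\le N^2$, be the eigenvalues and orthonormal eigenstates of $U$. Call $U$ *nonresonant* if $\prod_kz_k^{n_k}\ne1$ for every nonzero integer vector $n$ with $\sum_kn_k=0$.

**Theorem 1.** *For almost every $(K_1,K_2,b)$, and for every triple in $\mathcal E$, the operator $U$ is nonresonant for all odd $N\ge3$.*

We continue the kick strengths to imaginary values, where the eigenstates localize on single sites. Guarneri [13] used a related continuation, also with nonvanishing minors, to exclude flat bands of the resonant kicked rotor.

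*Proof.* **Step 1: the potential of one rotor.** Label the positions $q_1,\dots,q_N$ of one rotor so that $c_r=\cos2\pi q_r$ decreases. The distances of $Nq_r$ from $N\mathbb Z$ are $\alpha<1-\alpha<1+\alpha<\cdots$. Hence the first $r$ sites form an arc of $\mathbb Z_N$, and

$$\gamma_r:=c_r-c_{r+1}=2\sin\frac{\pi r}N\times\begin{cases}\sin(2\pi\alpha/N),&r\text{ even},\\ \sin(\pi(1-2\alpha)/N),&r\text{ odd}.\end{cases}$$

These $N-1$ gaps are distinct. For indices of equal parity this holds because $r$ and $N-r$ have opposite parities. An equality for opposite parities would put $\cot(2\pi\alpha/N)$ in the field $\mathbb Q(e^{2\pi i/4N})$, and with it the root of unity $e^{4\pi i\alpha/N}$. All roots of unity in this field are $4N$-th roots, so $8\alpha$ would be an integer.

**Step 2: minors of $C$.** Let $C_{IJ}$ be the minor with rows $I$ and columns $J$. We claim that $C_{IJ}\ne0$ if $I$ or $J$ is an arc.

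Put $\zeta=e^{2\pi i/N}$ and $\sigma=(N+1)/2$. Then $e^{-\pi im^2/N}=(-1)^m\zeta^{-\sigma m^2}$. Completing the square gives

$$NC(n',n)\equiv\mathfrak g\,\zeta^{\sigma n^2}\zeta^{\sigma n'^2}\zeta^{-nn'}\pmod{2\mathbb Z[\zeta]},$$

where $\mathfrak g$ is a Gauss sum with $\mathfrak g\bar{\mathfrak g}=N$.

If $I$ or $J$ is an arc, the minor of the right side is a root of unity times a power of $\mathfrak g$ times a Vandermonde product of differences $\zeta^n-\zeta^{n'}$. Each such difference divides $N$ in $\mathbb Z[\zeta]$. This minor therefore divides a power of the odd number $N$, and is nonzero modulo any prime above $2$. The claim follows.

**Step 3: an imaginary kick.** For $K=2\pi i\tau/N$ the one-rotor map is $C\,\mathrm{diag}(e^{\tau c_r})$. Fix $r<N$, and let $I=\{1,\dots,r\}$ and $I'=\{1,\dots,r-1,r+1\}$. The $r$-th exterior power of the map is

$$e^{\tau(c_1+\dots+c_r)}\,(\wedge^rC)\,\mathrm{diag}(u_J),$$

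where $u_I=1$ and $u_{I'}=e^{-\tau\gamma_r}$. All other $u_J$ are $o(e^{-\tau\gamma_r})$ as $\tau\to+\infty$.

When all $u_J$ with $J\ne I$ vanish, $(\wedge^rC)\,\mathrm{diag}(u_J)$ has rank one and the simple eigenvalue $C_{II}\neq0$. The logarithm of this eigenvalue is analytic in these $u_J$ near zero, with expansion

$$\log C_{II}+\sum_{J\ne I}u_J\,\frac{C_{IJ}C_{JI}}{C_{II}^2}+\cdots.\tag{5}$$

It follows that for $\tau$ larger than some $\tau_0$ the one-rotor eigenvalues $\nu_r(\tau)$ are simple, with $|\nu_r|\asymp e^{\tau c_r}$. Their spectral projectors $\Pi_r(\tau)$ are analytic in $\tau$.

For $W=\mathrm{diag}(w_r)$ put $E_r^W(\tau)=\mathrm{tr}\,(\Pi_1+\dots+\Pi_r)W$. This is the derivative of $\log(\nu_1\cdots\nu_r)$ at $s=0$ when the kick is multiplied by $e^{sW}$. Differentiating Eq. (5) gives

$$E_r^W(\tau)=w_1+\dots+w_r+e^{-\tau\gamma_r}\big[A_r(w_{r+1}-w_r)+o(1)\big].\tag{6}$$

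Here $A_r=C_{II'}C_{I'I}/C_{II}^2$, which is nonzero by Step 2.

**Step 4: no relation holds identically.** Fix $n\ne0$ with $\sum n_k=0$, and define

$$F_n(K_1,K_2,b)=\prod_{\text{permutations }\varsigma}\Big(\prod_kz_{\varsigma(k)}^{n_k}-1\Big).$$

By symmetry, $F_n$ is a polynomial with integer coefficients in the entries of $U$ and $1/\det U$. It is therefore entire. Suppose that it vanishes identically.

At $b=0$ and $K_j=2\pi i\tau_j/N$ with $\tau_1\gg\tau_2>\tau_0$, the eigenvalues $\nu_r(\tau_1)\nu_s(\tau_2)$ are distinct. They extend to holomorphic functions $z_{rs}$ of the three parameters nearby, so one factor of $F_n$ vanishes identically there. After relabelling $n$,

$$\prod_{r,s}z_{rs}^{\,n_{rs}}\equiv1.\tag{7}$$

Take the logarithmic derivative in $b$ at $b=0$. Since $2\cos2\pi(\hat q_1+\hat q_2)=Z\otimes Z+Z^{-1}\otimes Z^{-1}$, first-order perturbation theory gives

$$\sum_{r,s}n_{rs}\sum_\pm\mathrm{tr}(\Pi_r(\tau_1)Z^{\pm1})\,\mathrm{tr}(\Pi_s(\tau_2)Z^{\pm1})=0.$$

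By analyticity this holds for all $\tau_1,\tau_2>\tau_0$.

Sum by parts in $r$ and $s$, using $\mathrm{tr}Z^{\pm1}=0$, and subtract the limits as each $\tau_j\to\infty$. With $\tilde E_r^\pm(\tau)=E_r^{Z^{\pm1}}(\tau)-E_r^{Z^{\pm1}}(\infty)$, the result is

$$\sum_{r,s<N}m_{rs}\sum_\pm\tilde E_r^\pm(\tau_1)\tilde E_s^\pm(\tau_2)=0,\qquad m_{rs}=n_{rs}-n_{r+1,s}-n_{r,s+1}+n_{r+1,s+1}.$$

If $m\ne0$, choose the nonzero row $r$ with the smallest $\gamma_r$. In that row choose the nonzero entry $s$ with the smallest $\gamma_s$. Multiply by $e^{\tau_1\gamma_r+\tau_2\gamma_s}$, let $\tau_1\to\infty$, and then let $\tau_2\to\infty$. The gaps are distinct, so Eq. (6) leaves only

$$m_{rs}A_rA_s\,\mathrm{Re}\big[(e^{2\pi iq_{r+1}}-e^{2\pi iq_r})(e^{2\pi iq_{s+1}}-e^{2\pi iq_s})\big]=0.$$

The real part is a nonzero multiple of $\cos\pi(q_r+q_{r+1}+q_s+q_{s+1})=\cos(\pi(\ell+4\alpha)/N)$ for some integer $\ell$. It cannot vanish, since $8\alpha\notin\mathbb Z$. Hence $m=0$, which means that $n_{rs}$ is a function of $r$ plus a function of $s$.

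Now let $N_r=\sum_sn_{rs}$, and take the logarithmic derivative of Eq. (7) in $\tau_1$ at $b=0$. This gives $\sum_{r<N}(N_r-N_{r+1})E_r^W=0$ with $W=\mathrm{diag}(c_r)$. By Eq. (6) and the distinctness of the gaps, all $N_r$ are equal, and so they vanish. The column sums vanish in the same way. Together with $m=0$ this forces $n=0$, a contradiction.

**Step 5: conclusion.** Each $F_n$ is a nonzero entire function, so its real zero set has measure zero. There are countably many pairs $(N,n)$, which proves the first assertion.

For the second, collect terms to write

$$F_n=\sum_\ell B_\ell\exp\Big[-\frac{iN}{2\pi}(K_1a_\ell+K_2a'_\ell+ba''_\ell)\Big].$$

The $B_\ell$ are algebraic and not all zero, and the $(a_\ell,a'_\ell,a''_\ell)$ are distinct triples in a cyclotomic field. The polynomial $X^3-2$ is irreducible over every cyclotomic field, so on $\mathcal E$ the exponents are distinct algebraic numbers. The Lindemann–Weierstrass theorem states that exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers [14]. Hence $F_n\ne0$ on $\mathcal E$. ∎

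### B. Time Dependent Properties

Call $(K_1,K_2,b)$ *admissible* if the conclusions of Lemma 1 and Theorem 1 hold. Almost every triple is admissible, and so is every triple in $\mathcal E$.

For a random initial state $\phi=\phi_1\otimes\phi_2$, and a continuous function $h$ on $[0,\infty)$ with $h(x)=o(x^2)$ at infinity, define

$$\mathcal D_N(h)=\mathbb E_\phi\lim_{T\to\infty}\frac1T\sum_{t=1}^T\Big|\int h\,d\mu_{U^t\phi}-\int h\,d\mu_{\rm MP}\Big|.$$

**Theorem 2.** *Let the parameters be admissible, and let $\phi_1,\phi_2$ be independent Haar random unit vectors. Then $\mathcal D_N(h)\to0$ as $N\to\infty$ through odd values. In particular,*

$$\mathbb E_\phi\lim_{T\to\infty}\frac1T\sum_{t=1}^T\Big|S(U^t\phi)-\log N+\frac12\Big|\longrightarrow0.$$

Classical chaos enters when the initial state occupies only part of phase space. Let $R_1,R_2\subset\mathbb T^2$ be measurable sets of area at least $c>0$. A sequence of projectors on $\mathbb C^N$ is *localized on $R_j$* if their normalized traces against $\mathrm{Op}(a)$ tend to $\int_{R_j}a$ for every smooth $a$. Projectors on an interval of positions or of momenta are examples.

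Take $\phi_1,\phi_2$ independent and Haar distributed in the ranges of such projectors. Let $\chi$ be the uniform probability density on $R_1\times R_2$, let $\bar\chi$ be its time average under $f$, and put

$$\eta=\|\bar\chi-1\|_{L^2(\mathbb T^4)}.$$

**Theorem 3.** *Given $c$, $h$ and $\epsilon>0$, there is $\delta>0$ such that, for all admissible parameters and all such initial states,*

$$\eta\le\delta\quad\Longrightarrow\quad\limsup_N\mathcal D_N(h)\le\epsilon.$$

Theorem 2 is the case $R_1=R_2=\mathbb T^2$, where $\eta=0$ for every map. If $f$ is ergodic on an invariant set of volume $1-v$, then $\bar\chi$ is constant on that set and bounded by $c^{-2}$ everywhere. Hence $\eta=O(\sqrt v/c^2)$ for every choice of regions, and a large enough chaotic sea brings all these states close to Page's value.

To prove Theorem 3, put

$$w_k=|\langle\psi_k|\phi\rangle|^2,\qquad\omega=\sum_kw_k|\psi_k\rangle\langle\psi_k|,$$

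and let $\omega_1,\omega_2$ be the reduced density matrices of $\omega$. By nonresonance and Weyl's criterion, the time average of a continuous function of the state $U^t\phi$, independent of its global phase, equals the average over

$$\psi_\theta=\sum_k\sqrt{w_k}\,e^{i\theta_k}\psi_k\tag{8}$$

with independent uniform phases. These are the phase-random states of [9]. We show that $\omega_1$ and $\omega_2$ are nearly maximally mixed, and that this determines the Schmidt distribution of $\psi_\theta$.

The dynamical input concerns the operator Schmidt decomposition [15],

$$U^t=\sum_j\sqrt{s_j}\,A_j\otimes B_j.$$

Here each of the two families is orthonormal for $\langle\cdot,\cdot\rangle$, and $\sum s_j=1$. The next lemma says that almost all the weight lies on coefficients of order $N^{-2}$, the scale of maximal operator entanglement.

**Lemma 3.** *Let the parameters be admissible, $t\ge2$ and $\epsilon>0$. There is $\Lambda$ such that $\sum_{s_j>\Lambda/N^2}s_j\le\epsilon$ for all large $N$.*

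*Proof.* We use a one-shot version of the familiar fact that entanglement bounds the mutual information of local measurements.

Let local measurements $\{M_u\}$ and $\{M'_v\}$ on a bipartite unit vector $\Psi$ have joint distribution $P$ and marginals $P_1,P_2$. Let $w$ be the total weight of the Schmidt eigenvalues exceeding $\lambda$. For any set $\Sigma$ of outcome pairs,

$$w\le P(\Sigma^c)^{1/2}+\big[\lambda^{-1}(P_1\times P_2)(\Sigma)\big]^{1/2}.\tag{9}$$

To see this, let $\Phi$ be the corresponding part of $\Psi$, and let $\rho$ be the diagonal matrix of its Schmidt weights. In the Schmidt bases,

$$\langle\Phi|M_u\otimes M'_v|\Phi\rangle=\mathrm{tr}(M_u\rho^{1/2}M_v'^{\,T}\rho^{1/2})\le\mathrm{tr}(M_u\rho^{1/2})\,\mathrm{tr}(M_v'^{\,T}\rho^{1/2})\le\lambda^{-1}P_1(u)P_2(v).$$

The last step uses $\rho^{1/2}\le\lambda^{-1/2}\rho$. The operator $M=\sum_\Sigma M_u\otimes M'_v$ satisfies $0\le M\le1$. Applying Cauchy–Schwarz to both terms of $w=\langle\Phi|1-M|\Psi\rangle+\langle\Phi|M|\Psi\rangle$ gives Eq. (9).

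Now let $\Psi$ be the unit vector with components $N^{-1}\langle n_1'n_2'|U^t|n_1n_2\rangle$. Across the cut $(n_1,n_1')\,|\,(n_2,n_2')$ its Schmidt eigenvalues are the $s_j$. Measure the output indices with the operators $N^{-1}|g_{x_j'}\rangle\langle g_{x_j'}|$, and the input indices with the complex conjugates of $N^{-1}|g_{x_j}\rangle\langle g_{x_j}|$. The outcomes are $u=(x_1,x_1')$ and $v=(x_2,x_2')$, and their distribution is $P=P_t$ of Eq. (3).

Fix $\epsilon'>0$. By Lemma 1 there is a finite union $\Omega$ of small closed cubes, of volume above $1-\epsilon'$, with the following property. On each cube, the maps $x_2\mapsto x_1(t)$ at fixed $x_1$ and $x_1\mapsto x_2(t)$ at fixed $x_2$ are uniformly bi-Lipschitz. By Lemma 2 there is $L$ such that

$$\Sigma_0=\{(x,x'):x\in\Omega,\ \mathrm{dist}(x',f^tx)\le LN^{-1/2}\}$$

has probability at least $1-2\epsilon'$ for large $N$. In the rest of this proof, $C_0$ is a constant depending on $t,\Omega,L$ but not on $N$.

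The set $\Sigma_0$ has at most $C_0N^6$ elements. Each $u$ occurs in at most $C_0N^2$ of them. Indeed, within each cube $u$ confines $x_2$ to a disc of radius $O(N^{-1/2})$, which leaves $O(N)$ lattice points, and then there are $O(N)$ choices of $x_2'$. The same bound holds for each $v$.

For any $H>0$, at most $N^4/H$ outcomes $u$ have $P_1(u)>HN^{-4}$. Since $P\le N^{-6}$, the pairs in $\Sigma_0$ containing them have total probability at most $C_0/H$. Remove these pairs, and the analogous ones for $v$, to obtain $\Sigma$. For $H$ large,

$$P(\Sigma^c)\le3\epsilon',\qquad(P_1\times P_2)(\Sigma)\le C_0H^2N^{-2}.$$

Equation (9) with $\lambda=\Lambda/N^2$ gives $w\le(3\epsilon')^{1/2}+(C_0H^2/\Lambda)^{1/2}$. Choose $\epsilon'$ small and then $\Lambda$ large. ∎

We next record two estimates on the initial state. Let $d_1,d_2$ be the ranks of the two projectors. On their ranges,

$$\mathbb E\,|\phi\rangle\langle\phi|^{\otimes2}=\frac{(1+\mathsf F_1)(1+\mathsf F_2)}{d_1(d_1+1)\,d_2(d_2+1)},$$

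where $\mathsf F_j$ swaps the two copies of rotor $j$. This operator has norm at most $4/(d_1d_2)^2$. A partial trace increases $\|O\|_2^2$ by a factor of at most $N$. With $\kappa=5/c^4$ we therefore have, for large $N$ and every fixed operator $O$,

$$\mathbb E\,w_k^2\le\kappa N^{-4},\qquad\mathrm{Var}\,\langle\phi|O|\phi\rangle\le\kappa\|O\|^2/N.\tag{10}$$

For the second bound, apply the formula to the traceless part of the compression of $O$ to the product of the ranges.

**Lemma 4.** *For admissible parameters, $\limsup_N\mathbb E\|\omega_j-1/N\|_1\le\eta$ for $j=1,2$.*

*Proof.* By symmetry take $j=1$. Let $\Delta$ be the orthogonal projection onto operators diagonal in the basis $\psi_k$, so that $\omega=\Delta|\phi\rangle\langle\phi|$. Since $\Delta(U^{-t}OU^t)=\Delta O$, for every $T$ we have

$$\|\Delta O\|\le\Big\|\frac1T\sum_{t=0}^{T-1}U^{-t}OU^t\Big\|.\tag{11}$$

Put $\varrho=N^2\,\mathbb E|\phi\rangle\langle\phi|$ and $\xi=N^2\omega-\Delta\varrho$. By duality,

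$$\|\omega_1-1/N\|_1\le\|\Delta\varrho-1\|+\sup_{O\in\mathcal K}|\langle O,\xi\rangle|,\qquad\mathcal K=\{\Delta(X\otimes1):\|X\|_\infty\le1\}.\tag{12}$$

*The first term.* The operator $\varrho$ is a multiple of a projector. Expanding the square and using localization shows that $\|\varrho-\mathrm{Op}(a)\|\to\|\chi-a\|_{L^2}$ for smooth $a$. Approximate $\chi$ by such an $a$, and apply Eqs. (11) and (4). This gives

$$\limsup_N\|\Delta\varrho-1\|\le\Big\|\frac1T\sum_{t<T}\chi\circ f^t-1\Big\|_{L^2}.$$

The right side tends to $\eta$ by the mean ergodic theorem.

*The second term.* We claim that, for each $\delta>0$, the set $\mathcal K$ has a $\delta$-net whose size is bounded independently of large $N$.

Fix $T$ and $\epsilon$, and take $\Lambda$ from Lemma 3, valid for all $2\le t<T$. Let $\tilde U_t$ be the part of $U^t$ with $s_j\le\Lambda/N^2$. Then $\|U^t-\tilde U_t\|\le\sqrt\epsilon$ and $\|\tilde U_t\|\le1$. Orthonormality of the $B_j$ gives

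$$\langle X\otimes1,\tilde U_t^\dagger(X\otimes1)\tilde U_t\rangle=\langle X,\Gamma_tX\rangle,\qquad\Gamma_tX=\sum_{s_j\le\Lambda/N^2}s_jA_j^\dagger XA_j.$$

As a linear map on matrices, $\Gamma_t$ has squared Hilbert–Schmidt norm

$$\sum_{j,l}s_js_l\,|\mathrm{tr}A_j^\dagger A_l|^2=N^2\sum_js_j^2\le\Lambda,$$

where the sums run over the retained indices.

Let $X$ be a difference of two contractions, so that $\|X\|_\infty\le2$. Square Eq. (11). At most $3T$ pairs of times differ by less than $2$, and for the other pairs we replace $U^t$ by $\tilde U_t$. We obtain

$$\|\Delta(X\otimes1)\|^2\le\frac{12}T+8\sqrt\epsilon+2\max_{2\le t<T}\|\Gamma_tX\|.\tag{13}$$

Choose $T$ and $\epsilon$ so that the first two terms sum to less than $\delta^2/2$.

The map $X\mapsto(\Gamma_tX)_{2\le t<T}$ has squared Hilbert–Schmidt norm at most $T\Lambda$. It thus has at most $T\Lambda/r^2$ singular values above any $r>0$. Consequently the image of the unit ball is covered by a number of sets of diameter $\delta^2/4$ that depends only on $T\Lambda$ and $\delta$. Choose one contraction from each preimage that contains one. By Eq. (13) these give the required net.

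The net is deterministic. By Eq. (10), $\mathbb E|\langle O,\xi\rangle|^2\le\kappa/N$ for each of its elements, and $\mathbb E\|\xi\|^2\le\kappa$. Hence the expected supremum in Eq. (12) is at most $\delta\sqrt\kappa+o(1)$. Let $\delta\to0$. ∎

The last lemma makes no reference to the dynamics. It is a matrix Dyson equation argument of the kind developed in general in [16], and we give a direct proof.

**Lemma 5.** *Along any sequence $N\to\infty$, let $\{\psi_k\}$ be orthonormal bases of $\mathbb C^N\otimes\mathbb C^N$. Let $w_k\ge0$ be random weights summing to one, with $\mathbb Ew_k^2\le\kappa N^{-4}$ and $\mathbb E\|\omega_j-1/N\|_1\to0$ for $j=1,2$. Then the states (8) satisfy*

$$\mathbb E\Big|\int h\,d\mu_{\psi_\theta}-\int h\,d\mu_{\rm MP}\Big|\to0.$$

*Proof.* **Reductions.** Averaging over the phases gives $\mathbb E_\theta\,\mathrm{tr}\rho_1^2\le\mathrm{tr}\,\omega_1^2+\mathrm{tr}\,\omega_2^2$. We also have $\mathbb Ew_kw_l\le\kappa N^{-4}$, and the reduced density matrices of the $\psi_k$ sum to $N$ times the identity. Therefore

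$$\mathbb E\int x^2\,d\mu_{\psi_\theta}=N\,\mathbb E\,\mathrm{tr}\rho_1^2\le2\kappa.\tag{14}$$

By uniform integrability it suffices to prove weak convergence in probability.

Condition on the weights. Outside an event of vanishing probability, $\sum w_k^2\le N^{-7/4}$ and $\|\omega_j-1/N\|_1\le\epsilon_N$, for some deterministic $\epsilon_N\to0$.

Let $\Psi_k$ be the coefficient matrix of $\psi_k$. Then $N\rho_1=MM^\dagger$ with $M=\sum_k\sqrt{Nw_k}\,e^{i\theta_k}\Psi_k$. We modify $M$ in two ways.

1. Discard the terms with $w_k>N^{-3/2}$. Their total weight is at most $N^{-1/4}$.
2. Replace $M$ by $Q_1MQ_2$, where $Q_1,Q_2$ are the spectral projectors of $N\omega_1$ and $N\omega_2^T$ for the interval $[0,2]$. Each has corank at most $N\epsilon_N$, and removes weight at most $2\epsilon_N$.

The first change has squared $\|\cdot\|_2$ norm $o(N)$, and the second has rank $o(N)$. By the Hoffman–Wielandt and rank inequalities [17], neither affects the limiting distribution of singular values.

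For the retained $k$ define

$$B_k=\sqrt{Nw_k}\begin{pmatrix}0&Q_1\Psi_kQ_2\\0&0\end{pmatrix},\qquad H_k=e^{i\theta_k}B_k+e^{-i\theta_k}B_k^\dagger,\qquad H=\sum_kH_k.$$

The eigenvalues of $H$ are the singular values of the modified matrix, taken with both signs. We must show that they follow the semicircle law on $[-2,2]$.

**The covariance.** Bessel's inequality for the $\Psi_k$ gives, for every matrix $A$,

$$\sum_k|\mathrm{tr}AB_k|^2\le N^{-1/2}\|A\|_2^2.\tag{15}$$

The same bound holds with $B_k^\dagger$ in place of $B_k$. Also $\sum\|B_k\|_2^2\le N$ and $\sum\|B_k\|_2^3\le N^{3/4}$.

Let $\mathcal S(A)=\sum_k(B_kAB_k^\dagger+B_k^\dagger AB_k)$. This map is positive and self-adjoint, with $\mathcal S(1)\le2$. Its norm is thus at most $2$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_1$. The difference $\mathrm{diag}(N\omega_1,N\omega_2^T)-\mathcal S(1)$ is positive with trace $o(N)$, so

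$$\|\mathcal S(1)-1\|_1=o(N).\tag{16}$$

By Eq. (15), the squared Hilbert–Schmidt norm of $\mathcal S$ is at most $4\sum_{k,l}|\mathrm{tr}B_k^\dagger B_l|^2\le4N^{1/2}$.

**The resolvent.** Fix $z$ with $\mathrm{Im}\,z\ge3$, and put $G=(H-z)^{-1}$ and $\bar G=\mathbb E_\theta G$. The Poincaré inequality on the torus and Eq. (15) give

$$\mathrm{Var}\,\mathrm{tr}AG\le\sum_k\mathbb E_\theta\,|\mathrm{tr}(GAG\,\partial_{\theta_k}H)|^2\le4N^{-1/2}\|A\|_2^2.\tag{17}$$

Apply this to each matrix entry of $\mathcal S(G)$ and sum. We get $\mathbb E_\theta\|\mathcal S(G-\bar G)\|_2^2\le16$, and hence $\mathbb E_\theta\|\mathcal S(G-\bar G)\|_1=O(\sqrt N)$.

Let $G_k$ be the resolvent of $H-H_k$. Then

$$H_kG=H_kG_k-H_kG_kH_kG_k+H_kG_kH_kG_kH_kG.$$

Average over $\theta_k$, and then replace $G_k$ by $G$. This gives

$$\mathbb E_\theta H_kG=-\mathbb E_\theta\,(B_kGB_k^\dagger+B_k^\dagger GB_k)G+O(\|B_k\|_2^3)$$

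in trace norm. Summing over $k$, and using $HG=1+zG$ together with the bound on $\mathcal S(G-\bar G)$, yields

$$\|1+z\bar G+\mathcal S(\bar G)\bar G\|_1=o(N).$$

The Stieltjes transform $m$ of the semicircle law satisfies $1+zm+m^2=0$. Subtract this equation, and write

$$\mathcal S(\bar G)\bar G-m^2=\mathcal S(\bar G)(\bar G-m)+m\,\mathcal S(\bar G-m)+m^2(\mathcal S(1)-1).$$

Both $|m|$ and $\|\bar G\|_\infty$ are at most $\frac13$. With Eq. (16) we obtain

$$3\|\bar G-m\|_1\le\tfrac43\|\bar G-m\|_1+o(N).$$

So $(2N)^{-1}\mathrm{tr}\,\bar G\to m$. By Eq. (17), $(2N)^{-1}\mathrm{tr}\,G\to m$ in probability for every $z$ with $\mathrm{Im}\,z\ge3$. This implies the semicircle law for $H$, whose image under squaring is $\mu_{\rm MP}$. ∎

*Proof of Theorems 2 and 3.* Suppose that Theorem 3 fails for some $c,h,\epsilon$. Then for each integer $l$ there is an admissible example with $\eta\le1/l$ and $\limsup_N\mathcal D_N(h)>\epsilon$.

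In the $l$-th example choose an odd $N_l\ge l$ for which $\mathcal D_{N_l}(h)>\epsilon$, Eq. (10) holds, and $\mathbb E\|\omega_j-1/N_l\|_1\le2/l$ for $j=1,2$. Lemma 4 makes this possible. By Eq. (8), $\mathcal D_{N_l}(h)$ is exactly the quantity that Lemma 5 shows to tend to zero, which is a contradiction.

Theorem 2 is the case $\eta=0$. Its statement about the entropy follows from Eq. (1) with $h(x)=x\log x$. ∎

## IV. Discussion

We have shown that the long-time entangling power of the coupled standard map is $\log(e^{-1/2}N)+o(1)$. This replaces the numerical constant $0.59$ of [2] by the exact asymptotic value $e^{-1/2}$. Taking $h(x)=x^a$ gives the Haar values of the Rényi entropies of order $0<a<2$ as well. Only the second moments of $|\phi_j\rangle\langle\phi_j|$ were used, so the Haar ensembles may be replaced by 2-designs.

The theorems also qualify the link between chaos and entanglement. For Haar random product states the saturation value is the same at all admissible parameters, including arbitrarily weak fixed kicks and couplings. For localized states with any value of $\eta$, Eq. (14) and Jensen's inequality give a mean long-time entropy of at least $\log N-\log2\kappa$. For these ensembles classical chaos can therefore affect only the constant term, and Theorem 3 shows that a dominant ergodic component is enough to bring that term close to Page's.

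Several questions remain open:

- We have not proved the corresponding statement for individual eigenstates, or for a prescribed initial state such as a coherent state.
- The argument gives no bound on the time needed to reach the infinite-time average.
- We have not shown that $\eta>0$ forces a smaller entropy.
- For even $N$ the gaps $\gamma_r$ and $\gamma_{N-r}$ coincide, and the proof of Theorem 1 does not apply. The rest of the argument holds along any sequence of dimensions for which $U$ is nonresonant.
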